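\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Cumulants and Edgeworth expansions for Plancherel measure]
{Cumulants and Edgeworth expansions in the almost equipartition property of the Plancherel measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n$ be minus the logarithm of the probability of a Plancherel distributed Young diagram with $n$ boxes. Schachinger determined its expectation up to $o(1)$. We treat all higher cumulants: the $r$th one equals $H_r\sqrt n$, with $H_r$ given by an explicit series, up to an error $(r\log n)^{\Oh(r)}$, uniformly in $r$ and $n$. We then show that the distribution of $I_n$ has Edgeworth expansions of every order. This yields a Berry--Esseen bound of order $n^{-1/4}$ and a local limit theorem on all polynomially small scales. It also turns the almost equipartition property into an asymptotic equivalent for the least number of diagrams that carry a prescribed share of the Plancherel measure.
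\end{abstract}
\maketitle

\section{Introduction}
A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, written $\lambda\vdash n$, will be viewed as a Young diagram with $|\lambda|=n$ boxes. If $p_\lambda$ is the product of its hook lengths, then $f_\lambda=n!/p_\lambda$ counts the standard tableaux of shape $\lambda$, and is the dimension of the corresponding irreducible representation of the symmetric group. Let $\lambda$ be distributed according to the Plancherel measure $\Pl^{(n)}(\lambda)=f_\lambda^2/n!$. Our subject is the random variable
$$I_n:=-\log\Pl^{(n)}(\lambda)=2\log p_\lambda-\log n!=\log n!-2\log f_\lambda .$$
We write $\kappa_r(I_n)$ for its cumulants and $\sigma_n^2$ for its variance.

Vershik and Kerov \cite{VK85} showed that $I_n$ is typically of order $\sqrt n$, and conjectured that $I_n/\sqrt n$ tends to a constant $H$ in probability. This \emph{almost equipartition property} (AEP) was proved by Bufetov \cite{Buf12}. Schachinger refined it at the level of the expectation.

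\begin{thm}[{\cite[Thm.\,3.1]{Sch23}}]\label{t:Sch}
With constants $H\approx1.877028$ and $c_0\approx1.792693$, both given by explicit series,
$$\EE I_n=H\sqrt n-\tfrac{13}{24}\log n-c_0+o(1).$$
\end{thm}

Related statistics have been studied recently. Han and Xiong \cite{HX26} expand, to all orders, the expected number of hooks of a given length and the expected sum of the hook lengths. Fulman \cite{Ful26} proves a central limit theorem for that sum. Aggarwal and Elboim \cite{AE26} show that $\min_\lambda I_n/\sqrt n$ converges.

Here we pass from the first cumulant of $I_n$ to all of them, again with errors of logarithmic size, and from there to the distribution of $I_n$, which we approximate to within any power of $1/n$. The AEP says that about $e^{H\sqrt n+o(\sqrt n)}$ diagrams are needed to collect Plancherel measure $1-\eps$. We find that the number is asymptotic to
$$C_\eps\,n^{-19/24}\exp\big(H\sqrt n+z_\eps\sqrt{H_2}\,n^{1/4}\big),$$
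where $z_\eps$ is a normal quantile and $C_\eps$ is explicit. Every term of Theorem~\ref{t:Sch} enters this formula.

We work with the indicators $\eta_x$, $x\in\ZZ$, of the set $\{\lambda_i-i:i\ge1\}$. The boxes of $\lambda$ correspond to the pairs $x>y$ with $\eta_x=1$, $\eta_y=0$, the hook length being $x-y$. Hence
\begin{equation}\label{e:hook}
\log p_\lambda=\sum_{x>y}\eta_x(1-\eta_y)\log(x-y),\qquad|\lambda|=\sum_xx\,(\eta_x-1_{x<0}).
\end{equation}
Let $\PP_t(\lambda):=e^{-t^2}t^{2|\lambda|}p_\lambda^{-2}$ be the Poissonized Plancherel measure. For $t=\sqrt n$, conditioning on the event $|\lambda|=n$, whose probability is of order $1/t$, gives back $\Pl^{(n)}$.

\begin{thm}[\cite{BOO00,Joh01}]\label{t:BOO}
With Bessel functions $J_x:=J_x(2t)$, let
$$K(x,y):=\sum_{s\ge1}J_{x+s}J_{y+s}=t\,\frac{J_xJ_{y+1}-J_{x+1}J_y}{x-y},$$
the last form holding for $x\ne y$. Then $\EE_t\prod_{x\in A}\eta_x=\det(K(x,y))_{x,y\in A}$ for finite $A\subset\ZZ$.
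\end{thm}

The vectors $(J_{x+s})_{x\in\ZZ}$, $s\in\ZZ$, form an orthonormal basis of $\ell^2(\ZZ)$, so $K$ is an orthogonal projection.

Several of our tools have a history. Treating $I_n$ as a quadratic form around the limit shape goes back to \cite{VK85}, and combining this with Theorem~\ref{t:BOO} to \cite{Buf12}. Trace formulas for cumulants of determinantal processes are due to Costin and Lebowitz \cite{CL95} and Soshnikov \cite{Sos02}; for pair energies in another setting see \cite{En26}. Bounding cumulants along spanning trees is a standard device, see e.g.\ \cite{Fer18}. Our depoissonization starts from Cauchy's formula, as in \cite{BOO00}, and from the kernel of Okounkov's Schur measure \cite{Oko01}. Bounding characteristic functions by conditioning follows \cite{DT77,GH83}.

The plan is as follows. Section~2 gives the asymptotics of the cumulants, section~3 the Edgeworth expansions, and section~4 the enumerative form of the AEP. Section~5 lists what remains open. Four estimates needed in section~2 are proved in the appendix.

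\section{Refined asymptotics of the cumulants of the log-probability}
We first define the constants. For $x\in\ZZ\setminus\{0\}$ let $W(x):=-\log|x|$ and $S_\varphi(x):=\frac{\sin\varphi x}{\pi x}$, and put $W(0):=\log2\pi$, $S_\varphi(0):=\frac\varphi\pi$. Suppose that the integer $l$ lies in a cycle of length at least $2$ of a permutation $\tau$. Let $l^*$ be the first of $\tau^{-1}l,\tau^{-2}l,\ldots$ that is smaller than $l$. If $l$ is the smallest element of its cycle, let $l^*$ be the second smallest.

Let $\mathcal C_r$ be the set of fixed point free permutations of $\{1,\ldots,2r\}$ that, together with the transpositions $(1\,2),\ldots,(2r-1\ 2r)$, generate a transitive group. For $\tau\in\mathcal C_r$, with $c(\tau)$ cycles, and $u\in\ZZ^{2r}$ put
$$\Delta_\tau(u):=\prod_{(a,b)}\big(W(u_a-u_b)-W(u_{a^*}-u_b)-W(u_a-u_{b^*})+W(u_{a^*}-u_{b^*})\big),$$
the product being over $(a,b)=(1,2),\ldots,(2r-1,2r)$. Finally,
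\begin{equation}\label{e:Hr}
H_r:=\sum_{\tau\in\mathcal C_r}\big(-\tfrac12\big)^{c(\tau)}\sum_{u\in\ZZ^{2r},\,u_1=0}\Delta_\tau(u)\int_0^\pi\prod_{l=1}^{2r}S_\varphi(u_l-u_{\tau l})\;2\sin\varphi\,d\varphi .
\end{equation}

\begin{thm}\label{t:cum}
The series \eqref{e:Hr} converge absolutely. There is an absolute constant $C$ such that $|H_r|\le(2r)^{Cr}$ for $r\ge1$, and
$$\big|\kappa_r(I_n)-H_r\sqrt n\big|\le(r\log n)^{Cr}\qquad\text{for all }r\ge2,\ n\ge3 .$$
\end{thm}

\begin{rem}
For $r=1$, \eqref{e:Hr} reads $H_1=\frac{16}{\pi^2}\sum_{\ell\ge1}\frac{\log2\pi\ell}{4\ell^2-1}\approx1.87703$, in agreement with the value of $H$ in Theorem~\ref{t:Sch}.
\end{rem}

The statements about $H_r$ are proved in section~\ref{a:tree}. The rest of the proof fills this section.

\subsection{Notation and the quadratic form}
Fix $r\ge2$ and put $t:=\sqrt n$, $\LL:=r\log n$. Constants in this section and in the appendix are absolute. We write $X\lesssim Y$ for $|X|\le\LL^{\Oh(1)}Y$, and call a quantity \emph{negligible} if it is at most $e^{-\LL^2+\Oh(\LL)}$ in absolute value. If $t\le\LL^{\Oh(1)}$, the theorem follows from $0\le I_n\le n^2$ and the bound on $H_r$. So we assume that $n$ is large and $\LL\le t^{1/10}$. Let
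$$\Lambda:=\{x\in\ZZ:|x|\le2t+t^{1/3}\LL^4\},\qquad d_x:=t^{1/3}+\big|2t-|x|\big|,\qquad v_x:=d_x^{-1/2}.$$
Let $\phi(x):=\arccos\frac x{2t}$ for $|x|\le2t$, extended by $0$ to the right and by $\pi$ to the left, and
$$K_0(x,y):=\frac{\sin\int_y^x\phi(s)\,ds}{\pi(x-y)},\qquad K_0(x,x):=\frac{\phi(x)}\pi .$$
Put $\eps_x:=1$ on $\Lambda$, and $\eps_x:=\exp(-c(|x|-2t)t^{-1/3})$ off $\Lambda$, with a small $c>0$. Then $\sum_{x\notin\Lambda}\eps_x$ is negligible. In section~\ref{a:ker} we show that, for $|a|\le t^{1/3}$,
\begin{align}
K(x,y)-K_0(x,y)&\lesssim v_xv_y,& J_{x+a}&\lesssim v_x&&(x,y\in\Lambda),\label{e:ker}\\
|K(x,x)-1_{x<0}|&\le\eps_x^4,& |J_{x+a}|&\le\eps_x^2&&(x\notin\Lambda).\label{e:out}
\end{align}

By \eqref{e:out}, the event that $\eta_x\ne1_{x<0}$ for some $x\notin\Lambda$ has negligible probability under $\PP_t$, hence also under $\Pl^{(n)}$. Off this event, \eqref{e:hook} shows that
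$$G:=2\sum_{x,y\in\Lambda,\ x>y}\eta_x(1-\eta_y)\log\frac{x-y}t$$
equals $I_n+\log n!-n\log n$. Both variables are $t^{\Oh(1)}$, so $\kappa_r(I_n)-\kappa_r(G)$ is negligible.

For a function $f$ on $\Lambda$, let $\|f\|$ be the sum of $\max|f|$ and the total variation of $f$. Put $\bar\eta_x:=\eta_x-\phi(x)/\pi$. In section~\ref{a:lin} we show that there are a constant $g=t^{\Oh(1)}$ and a function $V$ with
\begin{equation}\label{e:quad}
G-g=\sum_{x,y\in\Lambda}\big(W(x-y)+\log t\big)\bar\eta_x\bar\eta_y+\sum_{x\in\Lambda}V(x)\bar\eta_x,\qquad\|V\|\lesssim1 .
\end{equation}

\subsection{Cumulants of linear statistics}
To return from $\PP_t$ to $\Pl^{(n)}$ we shall need the kernels
\begin{equation}\label{e:adm}
K'(x,y)=K(x,y)+\sum_{i=1}^kz_iJ_{x-a_i}J_{y+b_i+1},\qquad a_i,b_i\ge0,\quad|z_i|=1,\quad k\le2r.
\end{equation}
The operator $R=K'-K$ satisfies $KR=0$, $RK=R$ and $R^2=0$, so $K'^2=K'$. All entries of $K'$ are at most $3r$ in absolute value. We call $K'$ \emph{admissible} if all $a_i,b_i\le\LL^3$. In that case \eqref{e:ker}, \eqref{e:out} and $\sum_{y\ne x}K(x,y)^2=K(x,x)-K(x,x)^2$ give
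\begin{equation}\label{e:adm2}
K'(x,y)-K_0(x,y)\lesssim v_xv_y\quad(x,y\in\Lambda),\qquad|K'(x,y)|\le3r\eps_x\eps_y\quad(x\ne y).
\end{equation}

Let $\EE'$ be the linear functional on functions of $(\eta_x)_{x\in\Lambda}$ with $\EE'\prod_{x\in A}\eta_x=\det(K'(x,y))_{x,y\in A}$. It is a complex measure of mass $1$, and we denote its cumulants by $\kappa'$. In the following formula every test function enters only through a difference, which is what will tame the long range of $W$.

\begin{lem}\label{l:lin}
Let $m\ge2$, let $f_1,\ldots,f_m$ be supported in $\Lambda$, and let $\eta(f):=\sum_xf(x)\eta_x$. Then, with $\tau$ running over the $m$-cycles on $\{1,\ldots,m\}$,
$$\kappa'\big(\eta(f_1),\ldots,\eta(f_m)\big)=-\frac12\sum_\tau\sum_{y\in\ZZ^m}\prod_{l=1}^mK'(y_l,y_{\tau l})\big(f_l(y_{l^*})-f_l(y_l)\big).$$
\end{lem}
\begin{proof}
Regard functions as multiplication operators. For small $s_1,\ldots,s_m$ let $f=\sum s_lf_l$ and $T=1+(e^f-1)K'$, so that $\EE'e^{\eta(f)}=\det T$. The operator $P:=e^fK'T^{-1}=TK'T^{-1}$ is idempotent, and equals $K'$ at $s=0$. With $\partial_l=\partial/\partial s_l$ we have
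$$\partial_l\log\det T=\tr f_lP,\qquad\partial_lP=f_lP-Pf_lP=(f_lP-Pf_l)P .$$
Consequently
\begin{align*}
\partial_2\partial_1\log\det T&=\tfrac12\sum_{x,y}\big(f_1(x)-f_1(y)\big)\big(f_2(x)-f_2(y)\big)P(x,y)P(y,x),\\
\partial_lP(x,y)&=\sum_z\big(f_l(x)-f_l(z)\big)P(x,z)P(z,y).
\end{align*}
Now apply $\partial_3,\ldots,\partial_m$ in turn. At each stage we have a finite combination of traces of products of bounded operators, one of finite rank, so the product rule applies. The derivative $\partial_l$ inserts $l$ into the current cycle directly after one of its elements, and that element is $l^*$. Each $m$-cycle arises exactly once.
\end{proof}

\subsection{Cumulants of the quadratic form}
\begin{lem}\label{l:poi}
If $K'$ is admissible and $1\le j\le r$, then $|\kappa_j'(G-g)-H_jt|\le\LL^{\Oh(j)}$.
\end{lem}
\begin{proof}
Insert \eqref{e:quad} and expand by multilinearity. Each of the $j$ arguments is then either the quadratic form, which has two \emph{legs} $\bar\eta_x,\bar\eta_y$, or the linear form, which has one. Number the legs consecutively. By the formula of Leonov and Shiryaev \cite{LS59}, a joint cumulant of products is the sum, over all partitions of the legs that connect all the products, of the product of the joint cumulants of the blocks.

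We apply Lemma~\ref{l:lin} to each block of size at least $2$. This gives a sum over permutations $\tau$ of the legs and over points $y_l$, with the following ingredients.
\begin{itemize}
\item A fixed point $l$ contributes $\EE'\bar\eta_{y_l}\lesssim v_{y_l}^2$, with $y_l\in\Lambda$.
\item Any other cycle contributes $-\frac12\prod K'(y_l,y_{\tau l})$. For each of its legs $l$, the coefficient $W+\log t$ or $V$ (extended by zero outside $\Lambda$) is replaced by its value at $y_{l^*}$ minus its value at $y_l$.
\item The multigraph $\Gamma$ is connected. Its vertices are the cycles of $\tau$, and it has one edge for each quadratic form, joining the cycles of its two legs.
\end{itemize}
A term vanishes if $y$ is constant on a cycle of length at least $2$. Otherwise, by \eqref{e:adm2}, each value $x$ taken on such a cycle supplies a factor $\eps_x$. So the terms with some $y_l\notin\Lambda$ have a negligible sum, and from now on all $y_l\in\Lambda$.

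Write $K'=K_0+(K'-K_0)$ and expand. There are $\LL^{\Oh(j)}$ resulting sums over $y$. Call a cycle \emph{defective} if it is a fixed point, or contains the leg of a linear form, or contains a factor $K'-K_0$. We claim that a sum with a defective cycle is at most $\LL^{\Oh(j)}$.

All kernels are $\lesssim\hat K(x,y):=(1+|x-y|)^{-1}+v_xv_y$. With sums over $\Lambda$ we have
$$\sum_yv_y^2\lesssim1,\qquad\sum_y\frac{v_y}{1+|x-y|}\lesssim v_x .$$
For the second bound, note that $d_y<d_x/2$ implies $|x-y|>d_x/2$, and that the $v_y$ with $d_y<d_x/2$ add up to $\Oh(d_x^{1/2})$. It follows that
$$\sum_z\hat K(x,z)\hat K(z,y)\lesssim\hat K(x,y),\qquad\sum_{x,y}v_xv_y\hat K(x,y)\lesssim1,\qquad\max_a\sum_{x\le a<y}\hat K(x,y)^2\lesssim1 .$$
Thus for a cycle $B$ of length at least $2$, a leg $l\in B$ and any $f$,
\begin{equation}\label{e:bv}
\begin{split}
\sum_{y\in\Lambda^B}|f(y_{l^*})-f(y_l)|\prod_{i\in B}\hat K(y_i,y_{\tau i})&\le\LL^{\Oh(|B|)}\sum_{x,y}|f(x)-f(y)|\hat K(x,y)^2\\
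&\le\LL^{\Oh(|B|)}\|f\| .
\end{split}
\end{equation}

Choose a spanning tree of $\Gamma$ rooted at a defective cycle. Keep the coefficients that belong to edges of the tree, and one coefficient $V$ in the root if there is one. Bound all other coefficients by $\LL^{\Oh(1)}$. Then sum out the cycles, starting from the leaves.

Let $B$ be a cycle other than the root. If $B$ is a fixed point, it contributes $\lesssim\sum v_y^2\lesssim1$. Otherwise the edge to its parent carries a factor $f(y_{l^*})-f(y_l)$ with $l\in B$. Here $f$ is a translate of $W$, or a difference of two translates, determined by the variables of the parent. Since $\|f\|\lesssim1$ uniformly, \eqref{e:bv} bounds the sum over $B$ by $\LL^{\Oh(|B|)}$. The root obeys the same bound. According to its type of defect, this follows from $\sum v_y^2\lesssim1$, from \eqref{e:bv} with $f=V$, or from $\sum v_xv_y\hat K(x,y)\lesssim1$. The claim is proved.

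The sums without a defective cycle are indexed by $\tau\in\mathcal C_j$. In them $\log t$ cancels, and they carry the factor $(-\frac12)^{c(\tau)}$. In section~\ref{a:sine} we show that
\begin{multline}\label{e:sine}
\bigg|\sum_{y\in\Lambda^{2j}}\Delta_\tau(y)\prod_lK_0(y_l,y_{\tau l})\\
-t\sum_{u_1=0}\Delta_\tau(u)\int_0^\pi\prod_lS_\varphi(u_l-u_{\tau l})\,2\sin\varphi\,d\varphi\bigg|\le\LL^{\Oh(j)},
\end{multline}
which finishes the proof.
\end{proof}

\subsection{Depoissonization}
Let $X$ be a polynomial of degree at most $2r$ in $(\eta_x)_{x\in\Lambda}$. Let $\mu$ be a partition with Frobenius coordinates $(a_1,\ldots,a_k\,|\,b_1,\ldots,b_k)$, where $k\le2r$ is the side of its Durfee square. Denote by $D_\mu(X)$ the coefficient of $z_1\cdots z_k$ in $\EE'X$ for the kernel \eqref{e:adm}. Then $|D_\mu(X)|\le\max_z|\EE'X|$, and $D_\mu(X)=0$ if $k>\deg X$.

\begin{lem}\label{l:dep}
There are numbers $\gamma_\mu$, independent of $X$, such that under $\Pl^{(n)}$
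$$\EE X=\sum_\mu\gamma_\mu D_\mu(X),\qquad|\gamma_\mu|\le C\sqrt{(m+1)\,\Pl^{(m)}(\mu)},\quad m=|\mu| .$$
\end{lem}
\begin{proof}
We may take $X=\prod_{x\in A}\eta_x$. Both sides of the identity in Theorem~\ref{t:BOO} are entire in the parameter, so it holds at $t'=te^{\i\theta/2}$. Put $\zeta:=t(e^{\i\theta}-1)$. The generating function of the Bessel functions gives
$$e^{\i x\theta/2}J_x(2t')=\sum_{p\ge0}\frac{\zeta^p}{p!}J_{x-p},\qquad e^{-\i x\theta/2}J_x(2t')=\sum_{q\ge0}\frac{(-\zeta)^q}{q!}J_{x+q}.$$
Multiply the kernel at $t'$ by $e^{\i(x-y)\theta/2}$, which leaves its principal minors unchanged, and insert these series. By $\sum_{q\le b}(-1)^q\binom Nq=(-1)^b\binom{N-1}b$, the result is
$$K(x,y)+\sum_{a,b\ge0}c_{ab}J_{x-a}J_{y+b+1},\qquad c_{ab}=\frac{(-1)^b\zeta^{a+b+1}}{(a+b+1)\,a!\,b!}.$$

The minor of this kernel on $A$ is affine in each $c_{ab}$. The coefficient of $c_{a_1b_1}\cdots c_{a_kb_k}$ is a bordered determinant, alternating in the $a_i$ and in the $b_i$. Collecting terms, we get
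$$\EE_{t'}X=\sum_\mu\det(c_{a_ib_j})\,D_\mu(X)=\sum_\mu\pm\frac{\zeta^{|\mu|}}{p_\mu}D_\mu(X).$$
Here we used Frobenius' formula $1/p_\mu=\det\big(1/((a_i+b_j+1)\,a_i!\,b_j!)\big)$, see \cite[sec.\,2]{BOO00}.

By Cauchy's formula,
$$\EE X=\frac{n!}{2\pi}\int_{-\pi}^\pi\frac{\exp(ne^{\i\theta})}{(ne^{\i\theta})^n}\,\EE_{t'}X\,d\theta .$$
This defines $\gamma_\mu$, and Stirling's formula yields $|\gamma_\mu|\le Ctp_\mu^{-1}\int_{-\pi}^\pi|\zeta|^me^{-|\zeta|^2/2}d\theta$. With $\delta=\frac1{m+2}$ we have $|\zeta|^me^{-(1-\delta)|\zeta|^2/2}\le C\sqrt{m!}$. Since $|\zeta|\ge2t|\theta|/\pi$, we also have $t\int e^{-\delta|\zeta|^2/2}d\theta\le C\delta^{-1/2}$. The bound on $\gamma_\mu$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cum}]
Define polynomials $X_j$, of degree at most $2j$ in $\eta$, by the formal identity
$$\sum_{j\ge0}X_js^j=\exp\Big(s(G-g)-t\sum_{i=1}^rH_i\frac{s^i}{i!}\Big).$$
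Let $1\le j\le r$. Lemma~\ref{l:poi} gives $|\EE'X_j|\le\LL^{\Oh(j)}$ for admissible $K'$. Bounding the entries by $3r$ gives $|\EE'X_j|\le e^{\Oh(\LL)}$ for every kernel \eqref{e:adm}.

We apply Lemma~\ref{l:dep} to $X_j$. The partitions $\mu$ with $m\le\LL^3$ and $k\le2j$ number at most $(\LL^3+1)^{4j}$ and lead to admissible kernels, so they contribute at most $\LL^{\Oh(j)}$.

Now let $m>\LL^3$. A standard tableau of shape $\mu$ is determined by assigning each entry to one of the first $k$ rows or $k$ columns. Hence $f_\mu\le(4r)^m$, and $\sqrt{\Pl^{(m)}(\mu)}\le(4r)^m/\sqrt{m!}\le e^{-m}$. There are at most $(m+1)^{4r}$ such $\mu$ for each $m$, so their total contribution is negligible.

Thus $|\EE X_j|\le\LL^{\Oh(j)}$ for $1\le j\le r$, and $X_0=1$. The coefficient of $s^r$ in $\log\sum_j\EE X_js^j$ is therefore at most $\LL^{\Oh(r)}$ in absolute value. This coefficient is $(\kappa_r(G)-H_rt)/r!$, and $r!\le\LL^r$.
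\end{proof}

\section{Edgeworth expansions of all orders}
Let $\xi_n:=(I_n-\EE I_n)/\sigma_n$ and $\chi_j:=\kappa_j(\xi_n)$, and let $\Phi$ be the standard normal distribution function. The Edgeworth approximations $\Phi_m$ are defined by
$$\exp\Big(\sum_{j\ge3}\frac{\chi_jz^j}{j!}w^{j-2}\Big)=\sum_{l\ge0}P_l(z)w^l,\qquad\Phi_m(x):=\sum_{l=0}^mP_l\Big(-\frac d{dx}\Big)\Phi(x).$$

\begin{thm}\label{t:edge}
We have $H_2>0$. For every fixed $m\ge0$,
$$\sup_x\big|\PP(\xi_n\le x)-\Phi_m(x)\big|=\Oh\big(n^{-(m+1)/4}\big).$$
Moreover, there is $c>0$ such that $\PP(\pm\xi_n\ge x)=(1-\Phi(x))(1+\Oh(n^{-c}))$, uniformly for $0\le x\le n^c$.
\end{thm}

Cumulants control the characteristic function only near the origin. The next lemma covers the remaining range. As before $t=\sqrt n$, but constants may now depend on the fixed parameters.

\begin{lem}\label{l:cf}
Let $0<\eps<\frac12$ and $A\ge1$. Then $\EE e^{\i sI_n}=\Oh(t^{-A})$, uniformly for $t^{-1/2+\eps}\le|s|\le t^A$.
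\end{lem}
\begin{proof}
Fix $k\ge2$ with $k\eps\ge A+1$, and define the Prouhet--Thue--Morse signs $e_a$, $0\le a<2^k$, by $\sum e_az^a=\prod_{i<k}(1-z^{2^i})$. Then $\sum e_ap(a)=0$ for all polynomials $p$ of degree less than $k$.

A \emph{cell} is a set $\{x+a:0\le a<2^k\}$. It is \emph{active}, with spin $\varsigma=\pm1$, if $\eta_{x+a}=\frac12(1+\varsigma e_a)$ for all $a$. Reversing the spin preserves the number of particles and the sum of their positions, so it produces another partition of $n$.

Take disjoint active cells starting at points $x_i$, and fix $\eta$ outside them. By \eqref{e:hook},
\begin{equation}\label{e:ising}
I_n=\text{const}+\sum_ih_i\varsigma_i+\sum_{i<j}\mathcal J(x_i-x_j)\varsigma_i\varsigma_j,\qquad\mathcal J(d):=-\tfrac12\sum_{a,b}e_ae_b\log|d+a-b| .
\end{equation}
A site $y$ outside the $i$th cell contributes to $h_i$ a bounded multiple of $\sum_ae_a\log|x_i+a-y|=\Oh(|x_i-y|^{-k})$. Hence $h_i=\Oh(1)$, uniformly in the configuration. Since $\sum e_ae_bz^{a-b}$ has a zero of exact order $2k$ at $z=1$, Taylor's formula gives $|\mathcal J(d)|\asymp d^{-2k}$ for large $d$.

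Let $d_0$ be a large constant, and let $d\ge d_0$ be the least integer with $4|s\mathcal J(d)|\le1$. Then $4|s\mathcal J(d)|\ge c\min(1,|s|)$ and $d=\Oh(t^{\eps/2})$. Put $D:=\lceil t^\eps\rceil$ and $N:=\lfloor t/D\rfloor$. For $0\le i<N$ consider the pair of cells starting at $iD$ and $iD+d$. Call it \emph{good} if both cells are active, and let $N'$ be the number of good pairs.

Condition on the set of good pairs and on $\eta$ outside them. All values of the $2N'$ spins remain possible, with probabilities proportional to $e^{-I_n}$. The terms of \eqref{e:ising} that link different pairs add up to $\Oh(t^2D^{-2k})=\Oh(t^{-2A})$. Deleting them from both $e^{-I_n}$ and $e^{\i sI_n}$ changes the conditional characteristic function by $\Oh(t^{-A})$, and makes it a product over the good pairs.

Each factor has the form $\sum p_\alpha e^{\i\theta_\alpha}$, with four states $\alpha$ and all $p_\alpha\ge c$. We have
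$$1-\Big|\sum p_\alpha e^{\i\theta_\alpha}\Big|^2=\sum_{\alpha,\beta}p_\alpha p_\beta\big(1-\cos(\theta_\alpha-\theta_\beta)\big).$$
The numbers $\theta_{++}-\theta_{+-}$ and $\theta_{-+}-\theta_{--}$ differ by $4s\mathcal J(d)$, so one of them is at distance at least $2|s\mathcal J(d)|$ from $2\pi\ZZ$. Therefore
$$|\EE e^{\i sI_n}|\le\EE\exp\big(-c\min(1,s^2)N'\big)+\Oh(t^{-A}).$$
As $\min(1,s^2)N\ge ct^\eps$, it remains to show $\PP(N'<cN)=\Oh(te^{-cN})$ for some $c>0$.

Restrict $K$ to the union $U$ of all $2N$ cells, and use \eqref{e:ker} with $r=2$. Up to $o(1)$, the block of a single cell is $(S_\varphi(a-b))_{a,b}$ with $\frac\pi4\le\varphi\le\frac\pi2$. Its quadratic form is $\frac1{2\pi}\int_{-\varphi}^\varphi|\sum c_ae^{\i a\theta}|^2d\theta$, so by compactness its spectrum lies in $[3\delta,1-3\delta]$ for some $\delta=\delta(k)>0$. The entries outside these blocks have absolute row sums at most $2^k/(d_0-2^k)+o(1)$. So for large $d_0$ and $n$ the spectrum of $K_U$ lies in $[\delta,1-\delta]$.

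Under $\PP_t$, the probability that $B$ is the set of occupied sites in $U$ is proportional to $\det M_B$, where $M=K_U(1-K_U)^{-1}$. For $x\notin B$,
$$\frac{\det M_{B\cup\{x\}}}{\det M_B}=\frac1{(M_{B\cup\{x\}}^{-1})_{xx}}\in\Big[\frac\delta{1-\delta},\frac{1-\delta}\delta\Big].$$
Thus, given the rest of $U$, each $\eta_x$ takes either value with probability at least $\delta$. Hence $N'$ stochastically dominates a binomial variable with parameters $N$ and $\delta^{2^{k+1}}$, and $\PP_t(N'<cN)\le e^{-cN}$. Conditioning on $|\lambda|=n$ costs a factor $\Oh(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Clearly $H_2\ge0$. If $H_2=0$, then $\sigma_n^2\le(\log n)^{\Oh(1)}$, and $|\EE e^{\i sI_n}|\ge1-s^2\sigma_n^2/2\to1$ at $s=t^{-1/4}$. This contradicts Lemma~\ref{l:cf}. So $H_2>0$, and Theorem~\ref{t:cum} gives, for large $n$,
\begin{equation}\label{e:chi}
\chi_j=\Oh(t^{1-j/2})\ \text{ for fixed }j\ge3,\qquad|\chi_j|\le j^{Cj}t^{-j/7}\ \text{ for all }j\ge3 .
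\end{equation}

Let $M:=2\lceil t^{3\eps}\rceil$, with $\eps>0$ so small that $|\chi_jz^j|\le t^{-j/8}$ for $3\le j\le M$ and $|z|\le\sqrt M$. Put
$$\psi(z):=\exp\Big(\frac{z^2}2+\sum_{j=3}^M\frac{\chi_jz^j}{j!}\Big)=\sum_{j\ge0}\psi_jz^j .$$
Then $\psi_j=\EE\xi_n^j/j!$ for $j\le M$. Cauchy's estimate on $|z|=\sqrt M$ gives $|\psi_j|\le2e^{M/2}M^{-j/2}$ for all $j$. As $M$ is even, $\EE e^{\i u\xi_n}$ differs from $\sum_{j<M}\psi_j(\i u)^j$ by at most $\psi_Mu^M$. So for real $|u|\le t^\eps$,
$$\big|\EE e^{\i u\xi_n}-\psi(\i u)\big|\le Ce^{M/2}\big(|u|/\sqrt M\big)^M\le C|u|e^{-M}.$$

In the exponent of $\psi(\i u)$, the terms with $j>8m+16$ add up to $\Oh(|u|t^{-m-2})$. For the others we use the first part of \eqref{e:chi}, and Taylor's formula in the variable $w$ of the definition of $P_l$. Altogether, for $|u|\le t^\eps$,
$$\EE e^{\i u\xi_n}-e^{-u^2/2}\sum_{l=0}^mP_l(\i u)=\Oh\big(t^{-(m+1)/2}|u|e^{-u^2/4}+|u|e^{-M}\big).$$
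For $t^\eps\le|u|\le T:=t^{(m+1)/2}$, both terms on the left are smaller than any power of $1/t$, the first by Lemma~\ref{l:cf}. Esseen's smoothing inequality \cite[sec.\,XVI.3]{Fel71} bounds the supremum in the theorem by a constant times
$$\int_{-T}^T\Big|\EE e^{\i u\xi_n}-e^{-u^2/2}\sum_{l=0}^mP_l(\i u)\Big|\frac{du}{|u|}+\frac{\sup|\Phi_m'|}T=\Oh\big(t^{-(m+1)/2}\big).$$

For the last claim we use \cite[Lemma\,2.3]{SS91}, see also \cite{DJS22}. It says that a standardized variable $\xi$ with $|\kappa_j(\xi)|\le j!^{1+\gamma}\Delta^{2-j}$ for all $j\ge3$ satisfies
$$\frac{\PP(\xi\ge x)}{1-\Phi(x)}=1+\Oh\Big(\frac{1+x^3}{\Delta^{1/(1+2\gamma)}}\Big)\qquad\text{for }0\le x\le\Delta^{1/(3+6\gamma)},$$
once $\Delta$ is large. By \eqref{e:chi} and $j^j\le j!^2$, this applies to $\pm\xi_n$ with $\Delta=t^{1/7}$.
\end{proof}

\begin{rem}
The case $m=0$ is a Berry--Esseen bound. The case $m=1$ and Theorem~\ref{t:cum} give, uniformly in $x$,
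$$\PP\big(I_n\le\EE I_n+x\sqrt{H_2}\,n^{1/4}\big)=\Phi(x)+\frac{H_3(1-x^2)}{6H_2^{3/2}n^{1/4}}\Phi'(x)+\Oh\Big(\frac{(\log n)^C}{\sqrt n}\Big).$$
Taking $m$ large gives a local limit theorem. For each $A$, uniformly in $y$ and in $n^{-A}\le h\le1$,
$$\PP(y<I_n\le y+h)=\frac h{\sigma_n}\Big(\Phi'\Big(\frac{y-\EE I_n}{\sigma_n}\Big)+\Oh(n^{-1/4})\Big).$$
\end{rem}

\section{The number of diagrams appearing in the AEP}
Let $N_n(y)$ be the number of $\lambda\vdash n$ with $I_n\le y$. Equivalently, it counts the irreducible representations of dimension at least $\sqrt{n!}\,e^{-y/2}$. Let $M_n(\eps)$ be the least size of a set of partitions of $n$ whose Plancherel measure is at least $1-\eps$. Formula \eqref{e:M} below is the analogue of Strassen's theorem \cite{Str62} for memoryless sources, and is deduced from the Edgeworth expansion in the same way.

\begin{thm}\label{t:count}
For fixed real $x$, as $n\to\infty$,
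\begin{equation}\label{e:N}
N_n\big(H\sqrt n+xn^{1/4}\big)\sim\frac{e^{-x^2/(2H_2)}}{\sqrt{2\pi H_2}}\;n^{-1/4}\exp\big(H\sqrt n+xn^{1/4}\big).
\end{equation}
For fixed $0<\eps<1$ and $z:=\Phi^{-1}(1-\eps)$,
\begin{equation}\label{e:M}
M_n(\eps)\sim\frac{\exp\big(\frac{H_3}{6H_2}(z^2-1)-\frac{z^2}2-c_0\big)}{\sqrt{2\pi H_2}}\;n^{-19/24}\exp\big(H\sqrt n+z\sqrt{H_2}\,n^{1/4}\big).
\end{equation}
\end{thm}
\begin{proof}
Since $N_n(y)=\EE\,e^{I_n}1_{I_n\le y}$, we have
$$e^{-y}N_n(y)=\int_0^\infty e^{-h}\,\PP(y-h<I_n\le y)\,dh .$$
Put $w=(y-\EE I_n)/\sigma_n$. By Theorem~\ref{t:edge} with $m=1$, the probability equals $h\Phi'(w)/\sigma_n+\Oh((1+h^2)n^{-1/2})$. Hence, uniformly in $y$,
\begin{equation}\label{e:Ny}
N_n(y)=\frac{e^y}{\sigma_n}\big(\Phi'(w)+\Oh(n^{-1/4})\big).
\end{equation}
Theorem~\ref{t:cum} gives $\sigma_n=\sqrt{H_2}\,n^{1/4}+o(1)$. With Theorem~\ref{t:Sch} this proves \eqref{e:N}.

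Let $y^*$ be the least $y$ with $\PP(I_n\le y)\ge1-\eps$. A smallest set consists of most probable diagrams, so $N_n(y^*-\frac1n)\le M_n(\eps)\le N_n(y^*)$. Inverting $\Phi_1(x)=\Phi(x)+\frac{\chi_3}6(1-x^2)\Phi'(x)$ yields
\begin{align*}
y^*&=\EE I_n+\sigma_n\Big(z+\frac{\chi_3}6(z^2-1)+\Oh(n^{-1/2})\Big)\\
&=H\sqrt n+z\sqrt{H_2}\,n^{1/4}-\frac{13}{24}\log n-c_0+\frac{H_3}{6H_2}(z^2-1)+o(1).
\end{align*}
Inserting this into \eqref{e:Ny} gives \eqref{e:M}.
\end{proof}

\section{Conclusion}
We have determined every cumulant of $I_n$ up to a power of $\log n$, and the distribution function up to any power of $1/n$. One would like to have, in addition, the bound $|\kappa_r(I_n)|\le C^rr!\sqrt n$. It would make $\sum_\lambda f_\lambda^\beta$ zero-free in a fixed complex neighbourhood of $\beta=2$, and would extend the tail estimate of Theorem~\ref{t:edge}, with Cram\'er's correction, to $x=o(n^{1/4})$. We have not proved this. We estimate the permutations $\tau$ one at a time, and there are too many of them for such a bound. We also do not know closed forms for $H_2$ and $H_3$, nor whether the error in Theorem~\ref{t:cum} is $\Oh(\log n)$ for each fixed $r$, as it is for the expectation.

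\section{Appendix}
The notation is that of section~2.

\subsection{Proof of equations \eqref{e:ker} and \eqref{e:out}}\label{a:ker}
We use three standard facts about Bessel functions, see \cite[chs.\,6 and 11]{Olv74} and \cite[secs.\,10.14, 10.19, 10.20]{DLMF}. Negative orders are covered by $J_{-x}=(-1)^xJ_x$. First, for $|x|\le3t$,
\begin{equation}\label{e:B1}
|J_x(2t)|\le Ct^{-1/4}d_x^{-1/4},\qquad|J_x'(2t)|\le Ct^{-3/4}d_x^{1/4}.
\end{equation}
Second, $|J_x(2t)|\le\exp(-\int_{2t}^{|x|}\arcosh\frac s{2t}\,ds)$ for $|x|\ge2t$. Third, for $z\ge1$ and $|x|\le z-z^{1/3}$, with $w_x:=\sqrt{z^2-x^2}$ and $\Theta_x:=w_x-x\arccos\frac xz-\frac\pi4$,
\begin{equation}\label{e:B2}
\begin{split}
J_x(z)&=\sqrt{\frac2{\pi w_x}}\Big(\cos\Theta_x+\Oh\Big(\frac{z^2}{w_x^3}\Big)\Big),\\
J_x'(z)&=-\frac1z\sqrt{\frac{2w_x}\pi}\Big(\sin\Theta_x+\Oh\Big(\frac{z^2}{w_x^3}\Big)\Big).
\end{split}
\end{equation}

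Since $K(x,x)=\sum_{s\ge1}J_{x+s}^2$ and $1-K(x,x)=\sum_{s\le0}J_{x+s}^2$, the second fact gives \eqref{e:out}. The bound $J_{x+a}\lesssim v_x$ follows from \eqref{e:B1}. It remains to compare $K$ with $K_0$.

Let $z=2t$. The relation $J_{x+1}=\frac xzJ_x-J_x'$ gives, for $x\ne y$,
\begin{equation}\label{e:CD}
\tilde K(x,y):=K(x,y)+\tfrac12J_xJ_y=\frac z2\,\frac{J_x'J_y-J_xJ_y'}{x-y}.
\end{equation}
As $J_xJ_y\lesssim v_xv_y$, we may use $K$ and $\tilde K$ interchangeably. Assume $d_x\le d_y$.

If $|x-y|\ge d_y/4$, then $K_0=\Oh(1/d_y)$, and $\tilde K=\Oh(d_x^{-1/4}d_y^{-3/4})$ by \eqref{e:B1}. Both are $\Oh(v_xv_y)$. So let $|x-y|<d_y/4$. Then $d_x\asymp d_y=:d$, and we need an error $\lesssim1/d$. There are three cases.

\emph{Case 1: $|x|$ or $|y|$ exceeds $z-z^{1/3}$.} Then $d\lesssim t^{1/3}$. Near the right edge, $K(x,x),K(y,y)\lesssim t^{-1/3}$ by \eqref{e:B1} and \eqref{e:out}, so $K(x,y)\lesssim t^{-1/3}$ by the Cauchy--Schwarz inequality. Also $K_0(x,y)\lesssim t^{-1/3}$, because $\phi\lesssim t^{-1/3}$ there. Near the left edge the same argument applies to $\delta_{xy}-K$ and $\delta_{xy}-K_0$.

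In the other two cases $w_x\asymp w_y\asymp w:=\sqrt{td}$, with $w^3\ge ct^2$. Also $\Theta_y-\Theta_x=\int_y^x\phi$.

\emph{Case 2: $|x-y|\ge t/w$.} Insert \eqref{e:B2} into \eqref{e:CD}, and use $w_x/w_y=1+\Oh(|x-y|/d)$. This gives
$$\tilde K-K_0=\Oh\Big(\frac1d+\frac{t^2}{w^3|x-y|}\Big)=\Oh\Big(\frac1d\Big).$$

\emph{Case 3: $|x-y|<t/w$.} Keep $x,y$ and $w$ fixed, and let the argument $z$ run over $[2t,\infty)$; still $w_x\asymp w_y$. As $z\to\infty$, both $\tilde K$ and $K_0$ tend to $S_{\pi/2}(x-y)$, see \cite{BOO00}. Bessel's equation gives $\partial_z\tilde K=\frac{x+y}{2z}J_xJ_y$; for $x=y$ this follows by differentiating the series for $K(x,x)$. Moreover $\partial_zK_0=\frac{(x+y)\cos(\Theta_x-\Theta_y)}{\pi z(w_x+w_y)}$. So by \eqref{e:B2},
$$\partial_z(\tilde K-K_0)=\frac{x+y}{2\pi z}\bigg(\frac{\cos(\Theta_x+\Theta_y)}{\sqrt{w_xw_y}}+\Oh\Big(\frac{(w_x-w_y)^2}{w_x^3}+\frac{z^2}{w_x^4}\Big)\bigg).$$
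We have $(w_x-w_y)^2=\Oh(t^4w^{-2}w_x^{-2})$. Since $w^3\ge ct^2$, the first error term is absorbed by the second, whose contribution integrates to $\Oh(t/w^2)$. In the oscillating term, the amplitude divided by $\partial_z(\Theta_x+\Theta_y)=(w_x+w_y)/z$ is monotone in $z$ and is $\Oh(t/w^2)$. So that term also integrates to $\Oh(t/w^2)=\Oh(1/d)$.\qed

\subsection{Proof of equation \eqref{e:quad}}\label{a:lin}
Put $\rho=\phi/\pi$ and $\ell(s)=\log(|s|/t)$. Substituting $\eta=\rho+\bar\eta$ in $G$, and using $\bar\eta^2=(1-2\rho)\bar\eta+\rho(1-\rho)$ on the diagonal, we get \eqref{e:quad} with $V=2V_1-(1-2\rho)\log2\pi t$, where
$$V_1(x)=\sum_{y<x}(1-\rho(y))\,\ell(x-y)-\sum_{y>x}\rho(y)\,\ell(y-x).$$
As $\rho$ is monotone, only $\|V_1\|$ needs to be estimated.

Let $\nu$ be the arcsine law on $[-2t,2t]$, so that $\rho(y)=\nu((y,\infty))$. Then
$$V_1(x)=\int U(x-a)\,\nu(da),\qquad U(s):=\operatorname{sgn}(s)\sum_{1\le i<|s|}\ell(i).$$
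In particular $V_1(0)=0$. The difference $U(s+1)-U(s)-\int_s^{s+1}\ell$ is $\Oh(1/|s|)$ for $|s|\ge2$, and $\Oh(\log t)$ otherwise. The logarithmic potential of $\nu$ is given by $\int\ell(x-a)\,\nu(da)=\arcosh\max(1,\frac{|x|}{2t})$. Hence the total variation of $V_1$ on $\Lambda$ is at most
$$\Oh(\log t)+2\int_0^{t^{1/3}\LL^4}\arcosh\Big(1+\frac s{2t}\Big)ds=\Oh(\LL^6).\qed$$

\subsection{Convergence of the series \eqref{e:Hr}}\label{a:tree}
Let $j\ge1$, $\tau\in\mathcal C_j$, $u\in\ZZ^{2j}$, and $L:=1+\max|u_a-u_b|$. We show that there is a tree $T$ on $\{1,\ldots,2j\}$, depending on $u$, with
\begin{equation}\label{e:tree}
\omega(u):=\frac{|\Delta_\tau(u)|}{\prod_l(1+|u_l-u_{\tau l}|)}\le\frac{(Cj\log2L)^{Cj}}L\prod_{\{a,b\}\in T}\frac1{1+|u_a-u_b|}.
\end{equation}

For a cycle $B$, let $L_B$ be $1$ plus the diameter of $\{u_l:l\in B\}$. The longest step of $B$ gives a factor at most $2j/L_B$, and the other steps form a path through $B$.

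Choose a spanning tree of the multigraph $\Gamma$ from the proof of Lemma~\ref{l:poi}. For an edge $e$ of it, joining $B$ and $B'$, let $L_e$ be $1$ plus the distance between the two point sets. Every factor of $\Delta_\tau$ is $\Oh(\log2L)$. The factor belonging to $e$ is at most
$$C\log(2L)\min(1,L_B/L_e)\min(1,L_{B'}/L_e).$$
Indeed, let $L_B\le L_{B'}$. If $L_e>4L_B$, apply the mean value theorem in the variable from $B$. If also $L_e>4L_{B'}$, the factor is the logarithm of a cross ratio that differs from $1$ by at most $L_BL_{B'}/(L_e-1)^2\le\frac19$.

Since $L\le\sum L_B+\sum L_e$, some cycle or some edge has length at least $L/2j$. Root the spanning tree at that cycle or edge. For every cycle $B$ other than the root, use the factor $L_B/L_e$ of the edge $e$ that leads towards the root, which turns $1/L_B$ into $1/L_e$. If the root is an edge, both of its factors are used. In either case we are left with $\frac{2j}L\prod_eL_e^{-1}$. Joining the paths through the cycles by closest pairs of points gives $T$, and \eqref{e:tree} follows.

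There are at most $(2j)^{2j}$ trees. For a given tree, the vectors $u$ with $u_1=0$ are parametrized by the increments along its edges. Hence
\begin{equation}\label{e:shell}
\sum_{u_1=0,\ 2^i\le L<2^{i+1}}\omega(u)\le\big(Cj(i+1)\big)^{Cj}2^{-i}.
\end{equation}
As $|S_\varphi(x)|\le1/(1+|x|)$, this proves absolute convergence and $|H_j|\le(2j)^{\Oh(j)}$.\qed

\subsection{Proof of equation \eqref{e:sine}}\label{a:sine}
Write $y_l=x+u_l$ with $u_1=0$. The integral in \eqref{e:sine}, multiplied by $t$, equals $\int_{-2t}^{2t}\prod_lS_{\phi(x)}(u_l-u_{\tau l})\,dx$. The vectors $u$ with $L>6t$ do not occur in the first sum. By \eqref{e:shell} they contribute at most $\LL^{\Oh(j)}$ to the second.

Fix $u$ with $L\le6t$ and $\Delta_\tau(u)\ne0$, and let $T$ be the tree from \eqref{e:tree}. We compare the sum over $x$ with the integral over $x$. Errors are measured in units of $\LL^{\Oh(j)}\omega(u)$.

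Since $u$ is not constant, the product of the $K_0$ vanishes for $|x|>2t+L$. So we may restrict both the sum and the integral to $\Omega:=\{|x|\le2t-2L\}$, with error $L$. A diagonal factor $\phi(x+u_l)/\pi$ may be replaced by $\phi(x)/\pi$, again with error $L$, because $\phi$ is monotone.

Now write the sines as sums of exponentials. The two products become the same linear combination of the functions
$$(\phi/\pi)^pe^{\i\Psi}\qquad\text{and}\qquad(\phi/\pi)^pe^{\i D\phi},$$
respectively. Here $0\le p\le2j$, and
$$\Psi(x)=\sum_lq_l\int_0^{u_l}\phi(x+s)\,ds,\qquad D=\sum_lq_lu_l,$$
for vectors $q\in\{-2,\ldots,2\}^{2j}$ with $\sum q_l=0$. From $\Psi'(x)=\sum q_l(\phi(x+u_l)-\phi(x))$ we get $\int|\Psi'|\le4\pi jL$. So the sum over $x$ may be replaced by an integral, with error $L$.

Orient $T$ away from $1$. For an edge $e=(a,b)$ put $\delta_e=u_b-u_a$, and let $q_e$ be the sum of the $q_l$ over $b$ and its descendants. Then $D=\sum_eq_e\delta_e$, and
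$$R:=\Psi-D\phi=\sum_{e=(a,b)}q_e\int_{u_a}^{u_b}\big(\phi(x+s)-\phi(x)\big)ds .$$
Let $M:=\sum_e|q_e\delta_e|$. For $x\in\Omega$ and $|s|\le L$ we have $|\phi'(x+s)|\le C|\phi'(x)|$ and $|\phi''(x+s)|\le C|\phi'(x)|/(2t-|x|)$. Therefore
$$|R|\le CML|\phi'|,\qquad|R'|\le\frac{CML|\phi'|}{2t-|x|}.$$
So the function $F:=(\phi/\pi)^p(e^{\i R}-1)/\phi'$ is $\Oh(ML)$ on $\Omega$, and its total variation is $\lesssim ML$. Estimating directly if $D=0$, and integrating by parts otherwise, we get
$$\int_\Omega(\phi/\pi)^p\big(e^{\i\Psi}-e^{\i D\phi}\big)dx=\int_\Omega F\phi'e^{\i D\phi}dx\lesssim\frac{ML}{1+|D|}.$$

Every error carries a factor $L$, which cancels the factor $1/L$ in \eqref{e:tree}. The total error is thus at most
$$\LL^{\Oh(j)}\sum_{T,\,q}\ \sum_{|\delta_e|\le6t}\ \prod_e\frac1{1+|\delta_e|}\bigg(1+\sum_{e'}\frac{|q_{e'}\delta_{e'}|}{1+|\sum_eq_e\delta_e|}\bigg).$$
In a term with $q_{e'}\ne0$, sum first over $\delta_{e'}$. The numerator cancels $1/(1+|\delta_{e'}|)$, and the denominator makes this sum $\Oh(j\log t)$. Each remaining variable contributes $\Oh(\log t)$. So the whole expression is at most $\LL^{\Oh(j)}$.\qed

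\end{document}
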